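\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\cc}{\mathfrak c}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{range}}
\newcommand{\rest}{{\restriction}}

\title{On Complete Subalgebras of Countably Closed Boolean Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is provable in ZFC that some countably closed complete Boolean algebra
has a complete subalgebra that is not countably closed.
\end{abstract}

\maketitle

\section*{Introduction}

Call a partial ordering \emph{$\sigma$-closed} if each descending sequence
$p_0\ge p_1\ge\cdots$ in it is bounded below, and call a complete Boolean
algebra $B$ \emph{countably closed} if some dense subset of
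$B^+=B-\{0\}$ is $\sigma$-closed. In Jech's game \cite{Je}, two players
take turns choosing the terms of a descending sequence in $B^+$, and the
second player tries to keep it bounded below in $B^+$. If he has a winning
strategy, $B$ is \emph{game-closed}. Countably closed algebras and their
complete subalgebras are game-closed. Conversely, a game-closed algebra is
countably closed if it has a dense subset of size $\aleph_1$
(Foreman \cite{Fo}), or even of size $\cc=2^{\aleph_0}$
(Vojt\'a\v s \cite{Vo}, Veli\v ckovi\'c \cite{Ve}).

Write $B(P)$ for the completion of $P$, and $\Col(X)$ for the set of
functions from countable ordinals into $X$, ordered by reverse inclusion.
Jech and Shelah \cite{JS} showed that the converse can fail for larger
algebras. They forced a model of GCH containing a partial ordering $P$ of
size $\aleph_2$ for which $B(P\times\Col(\omega_2))$ is countably closed
while its complete subalgebra $B(P)$ is not. Whether ZFC alone yields a
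counterexample was left open there. A related consistency result is due to
Zapletal \cite{Za}.

We define such a $P$ explicitly, so that no model has to be constructed.
The proof uses only Fodor's lemma and the fact that a separative partial
ordering is, up to isomorphism, a dense suborder of the nonzero elements of
its completion.

The ordering is a variant, with larger supports, of the pseudo-product of
Fuchino, Shelah and Soukup \cite{FSS}. The recursion and the use of Fodor's
lemma in Lemma~\ref{notactic} follow their proof that certain
pseudo-products preserve $\aleph_1$. Two devices come from \cite{JS}: the
collapsing coordinate records the conditions used so far, and the elements
of a $\sigma$-closed dense set are interleaved with conditions. That a
player can have a winning strategy, but none that depends only on the
opponent's last move, was shown by Debs \cite{De} for the topological
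Banach--Mazur game.

\begin{theorem}[ZFC]
There is a partial ordering $P$ of size $2^{\cc}$ such that
$B(P\times\Col(2^{\cc}))$ is countably closed and $B(P)$ is not.
\end{theorem}

Under GCH we have $2^{\cc}=\aleph_2$. So the conclusion of Jech and Shelah,
with the same size and the same collapse, holds in every model of GCH, for
instance in $L$. Their theorem follows, and their question has a positive
answer.

\section*{The Partial Ordering}

Let $\kappa=\cc^+$. A condition will be a sequence of fewer than $\kappa$
sets of natural numbers. An extension may add new coordinates freely, but
may shrink only countably many of the old ones. A player who remembers the
preceding condition can see which coordinates have just been shrunk, and
can stop them from shrinking further by making them singletons. The
collapse will supply this memory. Without it, we shall see, one would have
to attend to uncountably many coordinates in a single move.

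For functions $p$ and $q$ let
\[
\Delta(p,q)=\{\xi\in\dom p\cap\dom q: p(\xi)\ne q(\xi)\}.
\]

\begin{definition}
$P$ consists of all functions $p$ such that $\dom p$ is an ordinal less
than $\kappa$ and every value of $p$ is a nonempty proper subset of
$\omega$. We let $q\le p$ if
\begin{enumerate}
\item $\dom q\supseteq\dom p$,
\item $q(\xi)\subseteq p(\xi)$ for all $\xi\in\dom p$,
\item $\Delta(p,q)$ is countable.
\end{enumerate}
\end{definition}

If $\dom p\cap\dom q\subseteq\dom r$, then
\[
\Delta(p,q)\subseteq\Delta(p,r)\cup\Delta(r,q).\tag{$*$}
\]
It follows that $\le$ is transitive, and hence a partial ordering.

\begin{lemma}\label{sep}
$P$ is separative and has size $2^{\cc}$.
\end{lemma}

\begin{proof}
The size is $\kappa\cdot\cc^{\cc}=2^{\cc}$. Given $q\not\le p$, we find an
extension of $q$ incompatible with $p$. If $\Delta(p,q)$ is uncountable,
then $q$ itself is incompatible with $p$, by $(*)$. Otherwise there is a
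$\xi\in\dom p$ such that either $\xi\notin\dom q$ or
$q(\xi)\not\subseteq p(\xi)$. By lengthening $q$ in the first case, and
shrinking $q(\xi)$ in the second, we get an $r\le q$ with $r(\xi)=\{k\}$
for some $k\in\omega-p(\xi)$. This $r$ is incompatible with $p$.
\end{proof}

We may therefore use $\Col(P)$ in place of the isomorphic $\Col(2^{\cc})$.
Both $P$ and $P\times\Col(P)$ are separative, and we regard them as dense
subsets of their completions.

\begin{definition}
For $(p,c)\in P\times\Col(P)$, let $X(p,c)$ be the union of those sets
$\Delta(p,r)$, $r\in\ran(c)$, that are countable. Let $Q$ be the set of all
$(p,c)$ such that $p\in\ran(c)$ and $p(\xi)$ is a singleton for every
$\xi\in X(p,c)$.
\end{definition}

\begin{lemma}\label{dense}
$Q$ is dense in $P\times\Col(P)$.
\end{lemma}

\begin{proof}
Given $(p,c)$, the set $X=X(p,c)$ is countable. Obtain $p'\le p$ by
shrinking $p(\xi)$ to a singleton for each $\xi\in X$, and obtain $c'$ by
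appending $p'$ to $c$. To see that $(p',c')\in Q$ it is enough to check
that $X(p',c')\subseteq X$. Since $\Delta(p',p')$ is empty, we need only
consider $r\in\ran(c)$ with $\Delta(p',r)$ countable. The sets
$\Delta(p,r)$ and $\Delta(p',r)$ agree outside $X$. Hence $\Delta(p,r)$ is
countable, so it is included in $X$, and then so is $\Delta(p',r)$.
\end{proof}

\begin{lemma}\label{closed}
$Q$ is $\sigma$-closed.
\end{lemma}

\begin{proof}
Let $\{(p_n,c_n)\}_n$ be descending in $Q$. For each $n$ we have
$p_n\in\ran(c_{n+1})$, and $\Delta(p_n,p_{n+1})$ is countable. So whenever
$p_{n+1}(\xi)\ne p_n(\xi)$, the new value is a singleton and cannot change
again. For $\xi\in\bigcup_n\dom p_n$, let $p(\xi)$ be the eventual value of
$p_n(\xi)$. Then $p\in P$, and $p\le p_n$ for all $n$ because
\[
\Delta(p_n,p)\subseteq\bigcup_{m\ge n}\Delta(p_m,p_{m+1}).
\]
Thus $(p,\bigcup_n c_n)$ is a lower bound of the sequence, and by
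Lemma~\ref{dense} it has an extension in $Q$.
\end{proof}

Hence $B(P\times\Col(P))$ is countably closed. It remains to show that
$B(P)$ is not.

\begin{definition}
A \emph{winning tactic} is a function $t:P\to P$ such that $t(p)\le p$ for
all $p$, and every sequence $\{q_n\}_n$ satisfying $q_{n+1}\le t(q_n)$ for
all $n$ has a lower bound in $P$.
\end{definition}

\begin{lemma}\label{tactic}
If $B(P)$ is countably closed, then there is a winning tactic.
\end{lemma}

\begin{proof}
Let $E\subseteq B(P)^+$ be dense and $\sigma$-closed. For each $p\in P$
choose $e(p)\in E$ and $t(p)\in P$ with $t(p)\le e(p)\le p$. If
$q_{n+1}\le t(q_n)$ for all $n$, then $\{e(q_n)\}_n$ is descending and so
has a lower bound in $E$. Any element of $P$ below that bound is below
every $q_n$.
\end{proof}

Let $T_n=\{k\in\omega:k>n\}$. Given a winning tactic $t$, say that a
condition $p$ \emph{guards} $\xi\in\dom p$ if, for some $n$, we have
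$p(\xi)=T_n$ and
\[
t(q)(\xi)\ne q(\xi)\quad\text{for every $q\le p$ with $q(\xi)=T_{n+1}$.}
\]

\begin{lemma}\label{guard}
Let $t$ be a winning tactic, let $s\in P$ and let $\xi=\dom s$. Then some
$p\le s$ guards $\xi$.
\end{lemma}

\begin{proof}
Suppose not, and let $p_0=s\cup\{(\xi,T_0)\}$. Assume that $p_n\le s$ and
$p_n(\xi)=T_n$. As $p_n$ does not guard $\xi$, there is a $q_n\le p_n$ with
$t(q_n)(\xi)=q_n(\xi)=T_{n+1}$. Put $p_{n+1}=t(q_n)$ and continue. Then
$q_{n+1}\le t(q_n)$ for all $n$, so the $q_n$ have a lower bound $r\in P$.
But $r(\xi)\subseteq\bigcap_nT_{n+1}=\emptyset$, which is impossible.
\end{proof}

\begin{lemma}\label{notactic}
There is no winning tactic.
\end{lemma}

\begin{proof}
Suppose that $t$ is one. We shall find a single condition $q$ that $t$ has
to change at uncountably many coordinates.

By recursion we define an increasing continuous sequence
$\{\xi_\alpha\}_{\alpha<\kappa}$ of ordinals below $\kappa$, a function $s$
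on $\kappa$, and conditions $p_\alpha$. Start with $\xi_0=0$. Given
$\xi_\alpha$ and $s\rest\xi_\alpha\in P$, use Lemma~\ref{guard} to choose
$p_\alpha\le s\rest\xi_\alpha$ that guards $\xi_\alpha$. Let
$\xi_{\alpha+1}=\dom p_\alpha$, and let $s$ agree with $p_\alpha$ on the
interval $[\xi_\alpha,\xi_{\alpha+1})$. At limit stages take unions.

Let $d_\alpha$ be the restriction of $p_\alpha$ to the countable set
$\Delta(p_\alpha,s\rest\xi_\alpha)$. Thus $p_\alpha$ is
$s\rest\xi_{\alpha+1}$ overwritten by $d_\alpha$. For each $\alpha<\kappa$
of cofinality $\omega_1$ there is a $\beta<\alpha$ with
$\dom d_\alpha\subseteq\xi_\beta$. By Fodor's lemma, one $\beta$ serves for
$\kappa$ many $\alpha$. There are at most $\cc^{\aleph_0}=\cc<\kappa$
countable partial functions from $\xi_\beta$ to $\mathcal P(\omega)$, so
there is a set $S\subseteq\kappa$ of order type $\omega_1$ on which
$d_\alpha$ is constant. The functions $p_\alpha$, $\alpha\in S$, are then
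initial segments of one another. Since $\kappa$ is regular and greater than
$\omega_1$, their union $u$ belongs to $P$.

For $\alpha\in S$, let $n_\alpha$ be such that
$u(\xi_\alpha)=p_\alpha(\xi_\alpha)=T_{n_\alpha}$. Let $q\in P$ result from
$u$ by shrinking the value at $\xi_\alpha$ to $T_{n_\alpha+1}$, for all
$\alpha\in S$ at once. Although $q\not\le u$, we do have $q\le p_\alpha$
for each $\alpha\in S$, because
\[
\Delta(p_\alpha,q)=\{\xi_\gamma:\gamma\in S,\ \gamma\le\alpha\}
\]
is countable. As $p_\alpha$ guards $\xi_\alpha$, it follows that
$t(q)(\xi_\alpha)\ne q(\xi_\alpha)$ for every $\alpha\in S$. So
$\Delta(q,t(q))$ is uncountable, contrary to $t(q)\le q$.
\end{proof}

By Lemmas \ref{tactic} and \ref{notactic}, $B(P)$ is not countably closed,
and the Theorem is proved.

\end{document}
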